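\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\kk}{\mathsf k}
\newcommand{\aIH}{\mathsf{aIH}^{\geq}}
\newcommand{\SOC}{\mathsf{SOC}}
\newcommand{\SDP}{\mathsf{SDP}}
\newcommand{\eqv}{\dashv\vdash}

\title{Diagrammatic Conic Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add a geometric mean to the diagrammatic calculus of polyhedra and axiomatise the resulting relations, which are the feasible sets of second-order cone programs. Finitely many axiom schemes and one inference rule are sound and complete for inclusion, with no assumption of closedness, boundedness or strict feasibility. The same rule gives complete theories for semidefinite programs and for arbitrary convex semialgebraic generators. Some rule is needed: the calculus of a closed convex semialgebraic cone has a finite axiomatisation without rules if and only if the cone is polyhedral.
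\end{abstract}

\section{Introduction}

A diagrammatic language becomes a calculus when it has a complete axiomatisation. Two diagrams with the same meaning can then be transformed into each other without leaving the language. For linear relations, such a calculus is the theory of Interacting Hopf Algebras~\cite{BE,BSZ}. Bonchi, Di Giorgio and Soboci\'nski~\cite{BDS} added an order and a constant and obtained a complete calculus of polyhedra, in which Farkas' lemma and linear programming duality were later derived~\cite{BDZ}.

Linear programs are the first level of conic optimisation. The next two are second-order cone programs and semidefinite programs~\cite{BN}. Much of the work in using them consists of replacing one formulation of a feasible set by another, and one would like a complete calculus for such replacements. The results known to us stop before this point. Boisseau and Piedeleu~\cite{BP} axiomatise finite unions of polyhedra. Stein and Samuelson~\cite{SS} give a compositional framework for convex analysis, and Graphical Quadratic Algebra~\cite{SZPS} axiomatises its fragment with quadratic costs and affine constraints. Neither axiomatisation allows a curved constraint.

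Known convex certificates do not fill the gap. Exact duality~\cite{Ramana} certifies inclusion in a half-space. Completely positive maps certify inclusion of the matrix-valued solution sets of linear matrix inequalities, which is stronger than ordinary inclusion~\cite{HKM}, and semidefinite hierarchies give further sufficient conditions~\cite{KTT}. Inclusion is decidable by Tarski's theorem, but that procedure uses products, unions and complements, none of which belongs to a convex language.

\medskip

In this paper we give a complete calculus in which every line of a derivation is itself an inclusion between conic programs. It needs one new generator, $G\colon 2\to1$, which receives $a,b\geq0$ and emits any $c$ with $0\leq c\leq\sqrt{ab}$.

A small example shows the new difficulty. For every $p\geq1$, one copy of $G$ is equivalent to a chain of $2p-1$ copies:
\begin{equation}\label{eq:chain}
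G(a,1,c)\ \eqv\ \exists x_0\dots x_{2p}.\ x_0\leq a\wedge x_p=c\wedge x_{2p}=1\wedge\bigwedge_{0<i<2p}G(x_{i-1},x_{i+1},x_i).
\end{equation}
Both sides say that $c\geq0$ and $c^2\leq a$. But when $a=c^2>0$, the wire $x_{2p-1}$ must carry a $p$th root of $c$, and axioms of bounded size cannot produce such a root for large primes $p$. We prove two things.

\begin{itemize}
\item \emph{Axioms alone stop exactly at polyhedra.} If any non-polyhedral closed convex semialgebraic cone is added to the language of~\cite{BDS}, no finite axiomatisation exists, whatever auxiliary semialgebraic generators are used (Theorem~\ref{thm:no}).
\item \emph{One inference rule overcomes this.} The rule, called \emph{descent}, says that if one can step from every point of a non-empty compact set of reals to a point of that set, then some step does not go down. With finitely many axiom schemes it is complete for second-order cone programs (Theorems~\ref{thm:soc} and~\ref{thm:one}). Completeness extends to semidefinite programs (Theorem~\ref{thm:sdp}) and to all convex semialgebraic generators (Theorem~\ref{thm:all}).
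\end{itemize}

The completeness proof has two parts. First, the assertion ``$\psi$ holds, or $t$ is not optimal'' can be written in the convex language, and this lets us build countermodels in which optima are attained. Second, in any such model multiplication can be recovered from $G$, and the resulting field is real closed.

Several ingredients come from elsewhere. The two results parallel those for regular expressions, which have no finite equational basis~\cite{Redko,Conway} but are axiomatised using a rule with a syntactic side condition~\cite{Salomaa}. Our countermodel to finite theories is a variant of the standard one showing that real closed fields are not finitely axiomatisable, analysed by valuations as in~\cite{AGS}. Descent is a no-counterexample form, in the sense of Kreisel~\cite{Kreisel}, of the existence of a minimum. The model construction is Henkin's, in a style close to~\cite{CLR}. Expressing ``$\delta=0$ implies $y=0$'' by a cone is a device from~\cite{Ramana,Netzer}, and recovering a group from a medial mean goes back to~\cite{Toyoda,Aczel}.

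\medskip

We fix notation in \S\ref{sec:props} and recall the theory of polyhedra in \S\ref{sec:poly}. Second-order cone programs are treated in \S\ref{sec:soc}, where for convenience we also use a rule for case distinctions. Semidefinite programs and other convex generators follow in \S\ref{sec:sdp}. In \S\ref{sec:rules} we remove the case rule and show that descent cannot be removed. The longer proofs are in the appendices.

\section{Props and Regular Formulas}\label{sec:props}

Fix a subfield $\kk$ of $\R$, whose elements we call \emph{scalars}. A \emph{diagram} is an arrow of the prop freely generated by a signature. Each generator $n\to m$ denotes a relation between $\R^n$ and $\R^m$. This extends to diagrams by reading $;$ as relational composition and $\oplus$ as cartesian product. An inequation $c\subseteq d$ is \emph{valid} if the corresponding inclusion holds.

A \emph{theory} is a set of inequations, an equation counting as two. We call a theory \emph{finite} if its members have finitely many shapes, where the shape of an inequation forgets the values of its scalars. A finite theory may thus contain schemes indexed by scalars, with arbitrary side conditions.

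Every signature contains the \emph{black} generators: the copier, the discarder and their mirror images. The theories we construct contain the laws of Cartesian bicategories~\cite{CW}. These say that the black generators form a special commutative Frobenius algebra whose monoid is right adjoint to its comonoid, and that every generator is a lax comonoid homomorphism. The two lax homomorphism laws are tacitly added with each new generator.

A \emph{structure} is a non-empty set with a relation for each generator that is not black. The black generators are interpreted as copying and discarding. An \emph{atom} is an equality of variables or a non-black generator applied to variables. A \emph{formula} is built from atoms with $\top$, $\wedge$ and $\exists$.

\begin{theorem}[\cite{BSS}]\label{thm:gcq}
Every diagram is equivalent, in all structures, to a formula with one free variable for each dangling wire, and conversely. An inequation that holds in all structures follows from the laws of Cartesian bicategories and the law equating $\exists x.\top$ with $\top$.
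\end{theorem}

The last law only accounts for our restriction to non-empty structures. We may therefore write inequations as \emph{sequents} $\varphi\vdash\psi$ between formulas, and equations as $\varphi\eqv\psi$. A variable is a wire and a bound variable is an internal wire.

An \emph{entailment relation} is a transitive relation between formulas that contains all logically valid implications and is preserved by conjunction with a fixed formula, existential quantification and substitution of variables. These operations are diagram contexts, so derivability in each of our systems is an entailment relation.

\section{The Theory of Polyhedra}\label{sec:poly}

Besides the black generators, the \emph{polyhedral signature} has addition, zero, multiplication by each scalar, the mirror images of these, the order $\geq\colon1\to1$ and the constant $1\colon0\to1$.

\begin{theorem}[\cite{BDS}]\label{thm:poly}
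There is a finite theory $\aIH$, consisting of valid inequations, that derives every inclusion between polyhedral diagrams that holds over $\kk$.
\end{theorem}

In particular, a structure satisfying $\aIH$ is a partially ordered $\kk$-vector space with an element $1\geq0$, and it has a single point if $0=1$. Indeed, all these properties are inclusions between polyhedra. We use affine terms inside formulas as abbreviations.

\section{The Theory of Second-Order Cone Programs}\label{sec:soc}

We extend the polyhedral signature with $G\colon2\to1$, where
\[G(a,b,c)\quad\text{means}\quad a,b,c\geq0\ \text{ and }\ c^2\leq ab.\]
The following abbreviations are listed with their meanings.
\[
\begin{array}{lll}
Q(a,b,c)&:=\ \exists z.\ {-z}\leq c\leq z\wedge G(a,b,z)&\quad a,b\geq0,\ c^2\leq ab\\[2pt]
H(a,b,u,v)&:=\ \exists p,q.\ p+q=a\wedge G(p,b,u)\wedge G(q,b,v)&\quad a,b,u,v\geq0,\ u^2+v^2\leq ab\\[2pt]
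x>0&:=\ \exists w.\ G(w,x,1)&\quad x\text{ is positive}\\[2pt]
y\prec\delta&:=\ \exists w.\ Q(w,\delta,y)&\quad \delta>0,\text{ or }\delta=y=0
\end{array}
\]
The theory $\SOC$ consists of $\aIH$ and the axioms of Figure~\ref{fig:soc}. Most of them are familiar when drawn. For instance, writing $\sigma$ for the symmetry, (G3) is $\sigma;G=G$ and (G8) is the medial law $(G\oplus G);G=(\mathit{id}\oplus\sigma\oplus\mathit{id});(G\oplus G);G$. Axiom (G9) equates two ways of building a four-dimensional cone from three-dimensional ones.

\begin{figure}[ht]
\begin{align*}
G(a,b,c)&\vdash a\geq0\wedge 0\leq2c\leq a+b\tag{G1}\\
a\geq0&\vdash G(a,a,a)\tag{G2}\\
G(a,b,c)&\vdash G(b,a,c)\tag{G3}\\
G(a,b,c)\wedge a\leq a'\wedge0\leq c'\leq c&\vdash G(a',b,c')\tag{G4}\\
G(a,0,c)&\vdash c=0\tag{G5}\\
b>0\wedge c\geq0&\vdash\exists a.\ G(a,b,c)\tag{G6}\\
G(ra,b,c)&\vdash G(a,rb,c)\qquad(r\in\kk\text{ positive})\tag{G7}\\
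G(a,b,u)\wedge G(c,d,v)\wedge G(u,v,z)&\vdash\exists u',v'.\ G(a,c,u')\wedge G(b,d,v')\wedge G(u',v',z)\tag{G8}\\
H(a,b,u,v)&\eqv\exists z.\ G(a,b,z)\wedge H(z,z,u,v)\tag{G9}
\end{align*}
\caption{Axioms of $\SOC$.}\label{fig:soc}
\end{figure}

\begin{definition}
Let $x$ be a tuple of variables and $t$ a single variable. A formula $P(x,t)$ is \emph{compact} if it has the form $\exists y.A$, where $A$ is a conjunction of conditions $\ell\leq\ell'$ and $G(\ell,\ell',\ell'')$ on affine terms, and $A$ includes a lower and an upper bound, by affine terms in $x$, for $t$ and for each variable in $y$.
\end{definition}

We use two rules. In both, $\gamma$, $\psi$ and $R$ are arbitrary formulas. In the first, $P$ is compact and $x$ lists all free variables other than $t$.
\begin{gather*}
\frac{\gamma(x)\wedge P(x,t)\ \vdash\ \exists s.\ P(x,s)\wedge R(x,t,s)}
{\gamma(x)\wedge P(x,t)\ \vdash\ \exists t',s.\ R(x,t',s)\wedge t'\leq s}\tag{descent}\\[8pt]
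\frac{\gamma\wedge z\leq0\ \vdash\ \psi\qquad\gamma\wedge z>0\ \vdash\ \psi}{\gamma\ \vdash\ \psi}\tag{split}
\end{gather*}
As a diagram, the conclusion of descent is a feedback loop: the output $s$ of $R$ passes through $\geq$ and returns to its input. Until \S\ref{sec:rules}, \emph{derivable} means derivable with both rules.

\begin{proposition}[Soundness]
Every derivable sequent is valid.
\end{proposition}
\begin{proof}
The axioms and split are immediate from the meanings listed above. For descent, fix $x$ satisfying $\gamma$ and $\exists t.P$. The set $\{t\mid P(x,t)\}$ is a projection of a non-empty compact set, so it has a least element $t'$. The premise gives an $s$ in this set with $R(x,t',s)$, and $t'\leq s$.
\end{proof}

\begin{example}
Descent allows one to cancel a common term. Let $\varphi$ and $\psi$ describe the epigraphs of functions $f$ and $g$, and let $h(x)=\min\{t\mid P(x,t)\}$. The inequality $f+h\geq g+h$ reads
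\[\varphi(x,y)\wedge P(x,t)\vdash\exists s.\ P(x,s)\wedge\psi(x,y+t-s).\]
Descent yields $\varphi(x,y)\wedge P(x,t)\vdash\exists y'.\ y'\leq y\wedge\psi(x,y')$, that is, $f\geq g$ wherever $h$ is defined.
\end{example}

\subsection{Models and guards}

With \S\ref{sec:sdp} in mind, we work in this subsection with any \emph{extension} of $\SOC$. By this we mean a theory with further generators and valid axioms such that, in every structure satisfying the axioms, every generator is a non-empty relation. By (G2), $\SOC$ is an extension of itself.

\begin{definition}
A \emph{model} is a structure that satisfies the axioms, has $0\neq1$, and in which every element satisfies the formula $x\leq0$ or the formula $x>0$. It is a \emph{Weierstrass model} if, for every compact $P$ and all parameters $x$, the set $\{t\mid P(x,t)\}$ is empty or has a least element.
\end{definition}

By (G1), (G3) and (G5), the formula $x>0$ implies that $x\geq0$ and $x\neq0$. So a model is a totally ordered vector space, and $x>0$ has its usual meaning there.

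\begin{lemma}\label{lem:split}
Let $\vdash$ be an entailment relation that contains the axioms and is closed under split. Then $\vdash$ contains every sequent that is true in all models.
\end{lemma}
\begin{proof}
Suppose $\varphi\nvdash\psi$. Call a set $\Gamma$ of atoms \emph{safe} if no finite conjunction of its members entails $\psi$. To \emph{add} a formula to $\Gamma$, put it in prenex form with fresh bound variables and add its atoms. Adding $\varphi$ to the empty set gives a safe set, and unions of chains of safe sets are safe. The following steps preserve safety.
\begin{enumerate}
\item[(i)] If $\Gamma$ logically implies an instance of the left side of an axiom, add the corresponding right side. This is safe because the new variables can be existentially quantified.
\item[(ii)] Given a variable $z$, add $z\leq0$ or add $z>0$. If neither choice were safe, split would show that $\Gamma$ is not safe.
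\end{enumerate}
Treat all instances in the current variables by transfinite induction, and repeat this $\omega$ times. Let $M$ be the set of all variables used, modulo the equalities implied by the final $\Gamma$, with the relations given by its atoms. A formula holds in $M$ exactly when it is logically implied by finitely many members of $\Gamma$. Hence $M$ satisfies the axioms and $\varphi$, decides each alternative in (ii), and does not satisfy $\psi$. If $0=1$ held, $M$ would be a single point with all relations non-empty, and $\psi$ would hold. So $M$ is a model.
\end{proof}

A convex language has no disjunction in general, but it has the following special case.

\begin{definition}
The \emph{guarded} version $\psi^\delta$ of a formula $\psi$ is obtained by replacing each atom $\alpha(u_1,\dots,u_n)$, equalities included, with
\[\exists u_1',\dots,u_n'.\ \alpha(u_1',\dots,u_n')\wedge\bigwedge_i(u_i-u_i'\prec\delta),\]
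where the $u_i'$ are distinct fresh variables.
\end{definition}

\begin{lemma}\label{lem:guard}
In every model and for every $\delta\geq0$, the formula $\psi^\delta$ holds if and only if $\delta>0$ or $\psi$ holds.
\end{lemma}
\begin{proof}
By (G2) and (G5), $y\prec0$ is equivalent to $y=0$, so $\psi^0$ is equivalent to $\psi$. If $\delta>0$, then $y\prec\delta$ holds for all $y$ by (G6). Every relation is non-empty, so every guarded atom holds.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\vdash$ be an entailment relation that contains the axioms and is closed under split and descent. Then $\vdash$ contains every sequent that is true in all Weierstrass models.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:split}, we may use any implication that is true in all models. Suppose $\varphi\nvdash\psi$. We repeat the construction of that lemma, keeping with $\Gamma$ a set $N$ of \emph{promises}. A promise is a compact formula $P(x,t)$ that has been added to $\Gamma$, and its intended meaning is that $t$ is the least solution. For a finite set $F=\{P_1(x_1,t_1),\dots,P_m(x_m,t_m)\}$ of promises put
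\[\psi_F\ :=\ \exists s_1,\dots,s_m.\ \bigwedge_i\bigl(P_i(x_i,s_i)\wedge s_i\leq t_i\bigr)\wedge\psi^{\sum_i(t_i-s_i)},\qquad\psi_\emptyset:=\psi.\]
By Lemma~\ref{lem:guard}, in any model where the members of $F$ hold,
\begin{equation}\label{eq:meaning}
\psi_F\quad\text{holds if and only if}\quad\psi\text{ holds or some }t_i\text{ is not least.}
\end{equation}
Call $(\Gamma,N)$ safe if $\gamma\nvdash\psi_F$ for every finite conjunction $\gamma$ from $\Gamma$ and every finite $F\subseteq N$. By \eqref{eq:meaning}, an entailment $\gamma\vdash\psi_F$ persists when $F$ is enlarged, provided that $\gamma$ is enlarged to imply the members of the larger set. So steps (i) and (ii) and unions of chains preserve safety as before. We add a third step.
\begin{enumerate}
\item[(iii)] If $P$ is compact and $\Gamma$ logically implies $\exists t.P(x,t)$, choose a fresh $t$, add $P(x,t)$ to $\Gamma$, and put it in $N$.
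\end{enumerate}
Suppose this step destroys safety. Then
\[\gamma\wedge P(x,t)\vdash\psi_{F\cup\{P(x,t)\}}\]
for some $\gamma$ and $F$ from the old pair, and we may assume that $\gamma$ implies $\exists t.P$ and the members of $F$. By \eqref{eq:meaning} and Lemma~\ref{lem:guard},
\[\gamma\wedge P(x,t)\vdash\exists s.\ P(x,s)\wedge s\leq t\wedge(\psi_F)^{t-s}.\]
Indeed, in a model we take a smaller solution $s$ if there is one, and $s=t$ otherwise. The variable $t$ occurs neither in $\gamma$ nor in $\psi_F$, so descent gives
\[\gamma\wedge P(x,t)\vdash\exists t',s.\ s\leq t'\wedge(\psi_F)^{t'-s}\wedge t'\leq s.\]
The guard on the right is zero, so the right side implies $\psi_F$. Hence $\gamma\vdash\psi_F$, contrary to the safety of the old pair.

Closing under (i)--(iii) gives a model in which $\varphi$ holds and every $\psi_F$ fails. By \eqref{eq:meaning}, $\psi$ fails and every promise is kept. By (iii), it is a Weierstrass model.
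\end{proof}

\subsection{Completeness}

It remains to identify the Weierstrass models. The signature has no multiplication, but the optima supply one. The next two results are proved in Appendix~\ref{app:field}.

\begin{proposition}\label{prop:field}
Every Weierstrass model carries a multiplication that makes it an ordered field extending $\kk$, with the given addition, order, unit and action of scalars. In this field $G(a,b,c)$ holds if and only if $a,b,c\geq0$ and $c^2\leq ab$.
\end{proposition}

\begin{proposition}\label{prop:rcf}
This field is real closed.
\end{proposition}

\begin{theorem}[Completeness]\label{thm:soc}
Every valid inclusion between diagrams of $\SOC$ is derivable.
\end{theorem}
\begin{proof}
Validity of a sequent is a first-order statement about the ordered field $\R$ with parameters in $\kk$. By the Tarski--Seidenberg transfer principle~\cite{BCR}, it holds in every real closed field that extends the ordered field $\kk$. By Propositions~\ref{prop:field} and~\ref{prop:rcf}, the sequent is true in every Weierstrass model. Apply Proposition~\ref{prop:descent}.
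\end{proof}

A relation is \emph{second-order cone representable} if it is a projection of a set defined by finitely many constraints $\|(\ell_1,\dots,\ell_n)\|_2\leq\ell_0$, with affine terms over $\kk$.

\begin{proposition}[Expressivity]
The diagrams of $\SOC$ denote exactly the second-order cone representable relations.
\end{proposition}
\begin{proof}
The relation $G(a,b,c)$ is given by $c\geq0$ and $\|(a-b,2c)\|_2\leq a+b$, and representable relations are closed under conjunction and projection. Conversely, $\|x\|_2\leq t$ is equivalent to $\exists p.\ \sum_ip_i=t\wedge\bigwedge_iQ(p_i,t,x_i)$.
\end{proof}

\begin{corollary}
The diagrams of $\SOC$, modulo derivable equality, form an ordered prop isomorphic to that of second-order cone representable relations.
\end{corollary}

\section{The Theory of Semidefinite Programs}\label{sec:sdp}

The cone of positive semidefinite $3\times3$ matrices is not second-order cone representable~\cite{Fawzi}. We therefore add, for each $n\geq1$, a generator $S_n\colon n(n+1)/2\to0$ stating that a symmetric $n\times n$ matrix is positive semidefinite. Diagrams now denote exactly the \emph{spectrahedral shadows} over $\kk$, that is, the projections of solution sets of linear matrix inequalities.

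Write $S_{n+1}(a,v,X)$ for $S_{n+1}$ applied to $\bigl(\begin{smallmatrix}a&v^{\mathsf T}\\v&X\end{smallmatrix}\bigr)$. We want to axiomatise the Schur complement $X-vv^{\mathsf T}/a$, whose graph is not convex. For vectors $v,t$ and a symmetric matrix $Y$ of variables, we use the relaxations
\begin{align*}
D(a,v,t)&:=\bigwedge_iQ(a,t_i,v_i),\\
E(a,v,t,Y)&:=\bigwedge_iY_{ii}\leq t_i\ \wedge\bigwedge_{i,j,\pm}Q(a,\ Y_{ii}+Y_{jj}\pm2Y_{ij},\ v_i\pm v_j).
\end{align*}
The theory $\SDP$ consists of $\SOC$ and the following axioms, for all $n\geq1$.
\begin{align*}
S_1(a)&\eqv a\geq0\tag{S0}\\
S_{n+1}(a,v,X)&\vdash D(a,v,\operatorname{diag}X)\tag{S1}\\
D(a,v,t)\wedge S_{n+1}(a,v,X)&\vdash\exists Y.\ E(a,v,t,Y)\wedge S_n(X-Y)\tag{S2}\\
D(a,v,t)\wedge S_n(X)&\vdash\exists Y.\ E(a,v,t,Y)\wedge S_{n+1}(a,v,X+Y)\tag{S3}
\end{align*}

\begin{theorem}[Completeness]\label{thm:sdp}
An inclusion between diagrams of $\SDP$ is derivable if and only if it is valid. Hence these diagrams, modulo derivable equality, form the ordered prop of spectrahedral shadows.
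\end{theorem}
\begin{proof}
The condition $D(a,v,t)$ implies that $a>0$, or that $a=0$ and $v=0$. Put $Y_0=vv^{\mathsf T}/a$ in the first case and $Y_0=0$ in the second. Over any ordered field, the block matrix is positive semidefinite exactly when one of these two cases holds and $X-Y_0$ is positive semidefinite. So the axioms are valid, with witness $Y=Y_0$. By (S0), and by (S3) with $a=0$ and $v=t=0$, each $S_n$ is non-empty in any structure satisfying the axioms. Thus $\SDP$ is an extension of $\SOC$.

Let $M$ be a Weierstrass model. It is a real closed field in which $G$ has its usual meaning. In either of the two cases above, take $t=\operatorname{diag}Y_0$, so that $D(a,v,t)$ holds. If $E(a,v,t,Y)$ holds, then $Z=Y-Y_0$ satisfies $Z_{ii}\leq0$ and $Z_{ii}+Z_{jj}\pm2Z_{ij}\geq0$ for all $i,j$. Hence $Z=0$. By (S1)--(S3), $S_{n+1}(a,v,X)$ therefore holds in $M$ exactly when one of the two cases holds and $S_n(X-Y_0)$ holds. By induction, $S_n$ is positive semidefiniteness over $M$. Transfer and Proposition~\ref{prop:descent} finish the proof.
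\end{proof}

Some convex semialgebraic sets are not spectrahedral shadows~\cite{Scheiderer}. They can be added as generators too, with axioms that are produced mechanically.

\begin{theorem}\label{thm:all}
For every non-empty convex set $C\subseteq\R^n$ that is semialgebraic over $\kk$, there is a finite list of valid axioms with the following property. If any family of such sets is added to $\SOC$ as generators, together with their axioms, then every valid inclusion is derivable.
\end{theorem}
\begin{proof}
Products can be computed by squaring, since $4ab=(a+b)^2-(a-b)^2$. So there are affine terms $\ell_j(x,t_1,\dots,t_{j-1})$, for $1\leq j\leq m$, such that on setting $t_j=\ell_j^2$ every polynomial in a description of $C$ becomes affine in $(x,t)$. With these values of $t$, both $C$ and its complement are finite unions of sets $\{x\mid\sigma(x,t)\}$, where $\sigma$ is a conjunction of affine conditions $\ell\geq0$ and $\ell>0$. Put $\Theta:=\bigwedge_jQ(t_j,1,\ell_j(x,t))$ and, for a formula $\chi$,
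\[\chi^\dagger\ :=\ \exists s.\ \bigwedge_j\bigl(Q(s_j,1,\ell_j(x,t))\wedge s_j\leq t_j\bigr)\wedge\chi^{\sum_j(t_j-s_j)}.\]
Assuming $\Theta$, this says that $\chi$ holds or that $t_j>\ell_j^2$ for some $j$. The axioms for $C$ are $\top\vdash\exists x.C(x)$ and
\begin{align*}
\Theta\wedge\sigma&\vdash C(x)^\dagger&&\text{for each }\sigma\text{ in the description of }C,\\
\Theta\wedge\sigma\wedge C(x)&\vdash(0=1)^\dagger&&\text{for each }\sigma\text{ in the description of its complement.}
\end{align*}
They are valid and define an extension of $\SOC$. In a Weierstrass model, choosing $t_j=\ell_j^2$ shows that $C$ is defined by the same polynomial conditions as over $\R$. Conclude by transfer and Proposition~\ref{prop:descent}.
\end{proof}

\section{Replacing Rules by Axioms}\label{sec:rules}

The theory of polyhedra needs no inference rules beyond those of ordered props. We now determine which of our two rules can be replaced by axioms.

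\subsection{One rule is enough}

\begin{theorem}\label{thm:one}
There is a finite theory, on the signature of $\SOC$, that is sound and complete with descent as its only rule. Split can likewise be removed from Theorems~\ref{thm:sdp} and~\ref{thm:all}, at the cost of finitely many shapes of axioms for each generator and each original shape.
\end{theorem}

The proof is in Appendix~\ref{app:split}. It carries out both branches of a case distinction under guards and then uses one descent to join them.

\subsection{One rule is necessary}

In this subsection $\kk=\R$, and derivations use no rules beyond those of ordered props. We first show that every curved cone approximates $G$.

\begin{lemma}\label{lem:curved}
Let $K$ be a closed convex semialgebraic cone that is not polyhedral. There is a formula $G'(a,b,c)$, in the polyhedral signature extended with $K$, such that
\[0\leq a\leq b,\ \ 0\leq c\leq b,\ \ c^2\leq ab\quad\Longrightarrow\quad G'(a,b,c)\quad\Longrightarrow\quad0\leq a\leq b,\ \ 0\leq c\leq b,\ \ c^2\leq2ab.\]
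\end{lemma}
\begin{proof}
We work in the linear span of $K$, of dimension $n$. The boundary of $K$ is a topological hypersurface and a finite union of connected analytic cells~\cite{BCR}. The cells of dimension $n-1$ are open in the boundary and their union is dense in it. If each of them lay in a hyperplane, the boundary would lie in finitely many hyperplanes and $K$ would be polyhedral.

So at some point $z$ of such a cell, some tangent direction $v$ has non-zero normal curvature. Let $\nu$ be the inward normal at $z$. For small $a$ and $c$, we have $z+cv+a\nu\in K$ if and only if $a\geq f(c)$, where $f$ is analytic, $f(0)=f'(0)=0$ and $f''(0)>0$. Replace $v$ by $\lambda v$ and $\nu$ by $\frac23f''(0)\lambda^2\nu$, for a small $\lambda>0$. This description then holds for all $a,c\in[0,1]$, and the new $f$ satisfies $c^2/2\leq f(c)\leq c^2$ there. Define $G'(a,b,c)$ by $0\leq a\leq b$, $0\leq c\leq b$ and $bz+cv+a\nu\in K$. The claim is trivial for $b=0$, and follows on dividing by $b$ otherwise.
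\end{proof}

\begin{theorem}\label{thm:no}
Extend the polyhedral signature with any generators denoting semialgebraic relations, convex or not. If some diagram denotes a closed convex cone that is not polyhedral, then no finite sound theory derives all valid inclusions, or all valid equalities.
\end{theorem}
\begin{proof}
Let $T$ be a finite sound theory. We construct a structure that satisfies $T$ and falsifies a valid inclusion.

Fix the shape of an axiom $c\subseteq d$. By semialgebraic choice~\cite{BCR}, values for the internal wires of $d$ can be chosen, whenever they exist, as semialgebraic functions of the scalars and the boundary values. There are finitely many shapes, so the graphs of all these functions are described by real polynomials of degree at most some $\Delta$.

Let $\mathcal P$ be the real closed field of real Puiseux series in a positive infinitesimal $\varepsilon$, with valuation $\operatorname{val}(\varepsilon)=1$. Let $L$ be the smallest subfield of $\mathcal P$ that contains $\R(\varepsilon)$ and contains every root in $\mathcal P$ of every non-zero polynomial over $L$ of degree at most $\Delta$. Each element of $L$ lies in a finite tower of extensions of $\R(\varepsilon)$ whose steps have degree at most $\Delta$. Each step enlarges the value group by an index of at most $\Delta$. Hence, for a prime $p>\Delta$,
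\begin{equation}\label{eq:val}
\text{no element of }L\text{ has valuation }1/p.
\end{equation}

Make $L$ a structure by extending each generator to $\mathcal P$ and restricting it to $L$. Let $c\subseteq d$ be an axiom, and suppose that $c$ holds in $L$ at some boundary values. By transfer, $d$ holds in $\mathcal P$, with the internal values given by the chosen functions. Each such value is the only point in a fibre of a graph. It is therefore a root of one of the polynomials describing that graph which does not vanish identically on the line containing the fibre. So the value belongs to $L$, and $d$ holds in $L$. Thus $L$ satisfies $T$ and everything derivable from $T$.

Take $G'$ from Lemma~\ref{lem:curved} and consider this variant of \eqref{eq:chain}:
\begin{equation}\label{eq:hard}
G'(a,1,c)\ \vdash\ \exists x_0\dots x_{2p}.\ x_0\leq2a\wedge x_p=c\wedge x_{2p}=1\wedge\bigwedge_{0<i<2p}G'(x_{i-1},x_{i+1},x_i).
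\end{equation}
It is valid, with $x_i=c^{2-i/p}$ for $i<2p$.

The implications of Lemma~\ref{lem:curved} hold in $\mathcal P$ by transfer. We need them in $L$, where $G'$ may have internal wires. So we include the formula $G'$ among the diagrams $d$ used to choose $\Delta$, which is possible because it does not depend on $p$. Then $G'$ has the same meaning in $L$ as in $\mathcal P$, and the left side of \eqref{eq:hard} holds in $L$ at $a=\varepsilon^2$, $c=\varepsilon$.

Suppose that the right side holds there too. From $x_i^2\leq2x_{i-1}x_{i+1}$ and $x_p>0$, all the $x_i$ are positive. Their valuations $v_i$ satisfy $2v_i\geq v_{i-1}+v_{i+1}$, with $v_0\geq2$, $v_p=1$ and $v_{2p}=0$. A concave sequence whose middle term is at most the mean of its endpoints is affine. Hence $v_{2p-1}=1/p$, contrary to \eqref{eq:val}.

So \eqref{eq:hard} is not derivable. Writing it as $\varphi\vdash\psi$, the valid equality $\varphi\eqv\varphi\wedge\psi$ also fails in $L$.
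\end{proof}

\begin{corollary}
Let $K_1,\dots,K_m$ be closed convex semialgebraic cones. The polyhedral signature extended with $K_1,\dots,K_m$ has a finite, sound and complete theory if and only if every $K_i$ is polyhedral.
\end{corollary}
\begin{proof}
If all are polyhedral, add one defining equation for each to $\aIH$ and use Theorem~\ref{thm:poly}. Otherwise use Theorem~\ref{thm:no}.
\end{proof}

\begin{remark}
When $G$ is in the signature, the sequents true in $L$ are closed under split, because $L$ is an ordered field. Moreover \eqref{eq:chain}, which needs only rational scalars, fails in $L$ by the same calculation. So for every $\kk$, descent cannot be replaced by a finite theory, even if split is kept.
\end{remark}

\section{Conclusions and Future Work}

We have given complete calculi for second-order cone programs and for semidefinite programs, and a uniform way of adding any convex semialgebraic constraint. Among closed convex semialgebraic cones, the polyhedral ones are exactly those that need no inference rule. For all the others one rule suffices, once $G$ is in the language.

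Three questions remain. Descent has a syntactic side condition, and we do not know whether finitely many rules without side conditions would do. Our proof passes through the transfer principle and gives no useful bound on the size of derivations. Finally, the exponential cone, which underlies entropy optimisation, is not semialgebraic and is covered by neither of our main results.

\appendix

\section{Proofs of Section~\ref{sec:soc}}\label{app:field}

Let $M$ be a Weierstrass model. Replacing $t$ by $-t$ shows that a satisfiable compact formula also has a greatest solution in $M$.

\subsection{Recovering multiplication}

\begin{proof}[Proof of Proposition~\ref{prop:field}]
\emph{Three optima.} For $a,b\geq0$, axioms (G2)--(G4) give $G(a,b,\min(a,b))$, and (G1) bounds the third argument. So
\[g(a,b):=\max\{c\mid G(a,b,c)\}\]
exists, and $\min(a,b)\leq g(a,b)\leq(a+b)/2$. The function $g$ is symmetric and monotone, $g(a,a)=a$ and $g(a,0)=0$. By (G4), $G(a,b,c)$ holds exactly when $a,b\geq0$ and $0\leq c\leq g(a,b)$. Axiom (G8) and monotonicity give one inequality in
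\begin{equation}\label{eq:medial}
g(g(a,b),g(c,d))=g(g(a,c),g(b,d)),
\end{equation}
and exchanging $b$ and $c$ gives the other.

For $b>0$ and $c\geq0$, axiom (G6) gives an $a_0$ with $G(a_0,b,c)$. Using $a_0$ as a bound, we see that
\[q_b(c):=\min\{a\mid G(a,b,c)\}\]
exists. For $a\geq0$ we have $q_b(c)\leq a$ if and only if $c\leq g(a,b)$. In particular $q_b$ is monotone, $q_b(0)=0$, and $q_b(c)>0$ for $c>0$.

For $b>0$ and $u,v\geq0$, the formula $H(a,b,u,v)$ holds exactly when $q_b(u)+q_b(v)\leq a$. By (G9), there is thus a $z_0$ with $H(z_0,z_0,u,v)$. Using $z_0$ as a bound for $z$ and for the variables quantified in $H$, we see that
\[n(u,v):=\min\{z\mid H(z,z,u,v)\}\]
exists. The right side of (G9) holds exactly when $q_b(n(u,v))\leq a$. Therefore
\begin{equation}\label{eq:pyth}
q_b(n(u,v))=q_b(u)+q_b(v)\qquad\text{for all }b>0.
\end{equation}

\emph{The map $q_b$ is a bijection of $M_{\geq0}$.} Let $0\leq u<u'$ and $v=u'-u$. Both $G(u,u',u)$ and $G(v,u',v)$ hold, so $n(u,v)\leq u'$. By \eqref{eq:pyth}, $q_b(u')\geq q_b(u)+q_b(v)>q_b(u)$. Thus $q_b$ is strictly increasing.

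Now let $a\geq0$, $u=g(a,b)$ and $e=a-q_b(u)\geq0$. Suppose $e>0$, and put $v=g(e,b)$. Then $v>0$ and $0<q_b(v)\leq e$. By \eqref{eq:pyth},
\[q_b(u)<q_b(n(u,v))\leq a.\]
The first inequality gives $n(u,v)>u$ and the second gives $n(u,v)\leq g(a,b)=u$, a contradiction. So $q_b(g(a,b))=a$, and the maps $q_b$ and $g(\cdot,b)$ are mutually inverse.

\emph{The multiplicative group.} Put $\rho(x)=g(x,1)$. For $x,y>0$ define $xy$ by $\rho(xy)=g(x,y)$. This product is commutative with unit $1$. Inverses exist because $g(\cdot,y)$ is a bijection of $M_{>0}$. By \eqref{eq:medial}, $\rho(g(x,y))=g(\rho(x),\rho(y))$, so
\[\rho\bigl(\rho((xy)z)\bigr)=\rho(g(xy,z))=g(g(x,y),g(z,1)).\]
By \eqref{eq:medial} again, the last expression is symmetric in $y$ and $z$. Hence $(xy)z=(xz)y$, which with commutativity gives associativity.

For $c=g(a,b)$ with $a,b>0$, we have $\rho(cc)=c=\rho(ab)$. So $g(a,b)^2=ab$ and $q_b(c)=c^2b^{-1}$. In particular, every positive element is a square.

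\emph{Distributivity.} For $u,v>0$, equation \eqref{eq:pyth} with $b=1$ says $n(u,v)^2=u^2+v^2$. For general $b$ it then says $(u^2+v^2)b^{-1}=u^2b^{-1}+v^2b^{-1}$. So multiplication by a positive element is additive on $M_{>0}$. Extend multiplication to $M$ by the rule of signs. An additive map on the positive cone of a totally ordered abelian group extends in this way to an additive map on the group. Hence $M$ is an ordered field, and $g(a,b)^2=ab$ gives the stated meaning of $G$.

Finally, (G7) for $r$ and for $1/r$ gives $g(ra,b)=g(a,rb)$. Taking $a=1$ shows that the action of the scalar $r$ is multiplication by the element $r1$. So $r\mapsto r1$ embeds the ordered field $\kk$ in $M$.
\end{proof}

\subsection{Recovering roots}

\begin{lemma}\label{lem:posy}
If $a_1,\dots,a_n\in M$ are non-negative and not all zero, then $\sum_ia_ix^i=1$ has a positive solution in $M$.
\end{lemma}
\begin{proof}
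Put $F(t)=\sum_ia_it^{2i}$ and $I=\{i\mid a_i>0\}$. Consider the following constraints, in which the elements $a_i^{-1}$ are parameters:
\[z_0=1,\quad z_1=t\geq0,\quad G(z_{i-1},z_{i+1},z_i)\ \ (0<i<n),\quad G(w_i,a_i^{-1},z_i)\ \ (i\in I),\quad\sum_{i\in I}w_i\leq1.\]
If they hold and $t>0$, the ratios $z_{i+1}/z_i$ are non-decreasing, so $z_i\geq t^i$. Hence they imply $F(t)\leq1$. Conversely, if $t\geq0$ and $F(t)\leq1$, they are satisfied by $z_i=t^i$ and $w_i=a_it^{2i}$. For any $j\in I$, these values lie between $0$ and $B=\max(1,a_j^{-1})^n$.

Adding these bounds, with $B$ as a further parameter, gives a compact formula defining $\{t\geq0\mid F(t)\leq1\}$. Let $t$ be its greatest element. Polynomials are continuous over any ordered field, so $F(t)=1$. Take $x=t^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rcf}]
Let $O$ be the valuation ring of the elements of $M$ that are bounded by an integer. Its residue field $\overline M$ is a subfield of $\R$. An ordered field is real closed if it has a henselian convex valuation ring with divisible value group and real closed residue field~\cite[\S4.3]{EP}. Lemma~\ref{lem:posy} gives $n$th roots of positive elements, so the value group is divisible. The other two conditions follow from this claim:
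\begin{quote}
if $f\in O[X]$ is monic and its reduction $\bar f$ has a simple root $\xi\in\R$, then $f$ has a root in $O$ with residue $\xi$.
\end{quote}
Indeed, for $\xi\in\overline M$ the claim is the henselian property. Applied to lifts of minimal polynomials, it shows that $\overline M$ is algebraically closed in $\R$, and hence real closed.

To prove the claim, let $n=\deg f$ and let $j$ be a large integer. Choose a rational $r$ with $0<|\xi-r|<j^{-2}$, and let $h=\pm1/j$ have the sign of $\xi-r$. For large $j$, the element $f(r)$ is a unit of $O$, so
\[f^*(Y)=\frac{(Y+1)^n}{f(r)}\,f\Bigl(r+\frac h{Y+1}\Bigr)\]
is monic in $O[Y]$. The complex roots of its reduction are the numbers $h/(\zeta-r)-1$, where $\zeta$ runs through the roots of $\bar f$. The root $\xi$ gives a real number $\lambda>j-1$. The other roots give numbers that tend to $-1$ as $j\to\infty$.

The reduction of $f^*$ is therefore $(Y-\lambda)\sum_{i<n}b_iY^i$, with $b_i\to\binom{n-1}i$. For $i<n$ its coefficient of $Y^i$ is $b_{i-1}-\lambda b_i$, where $b_{-1}=0$, and this is negative for large $j$. Hence
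\[f^*(Y)=Y^n-\sum_{i=1}^na_iY^{n-i}\qquad\text{with all }a_i>0.\]
By Lemma~\ref{lem:posy}, $f^*$ has a positive root $y=1/x$ in $M$. It is integral over $O$, so it lies in $O$. Its residue is a non-negative root of the reduction of $f^*$, and for large $j$ the only such root is $\lambda$. Thus $r+h/(y+1)$ is a root of $f$ with residue $\xi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:one}}\label{app:split}

Start from any of the complete theories of \S\ref{sec:soc} and \S\ref{sec:sdp}. In this appendix $x^+=\max(x,0)$ is used only to describe real values. Define
\begin{align*}
U(x,u,q)&:=\exists t.\ 0\leq q\leq u\wedge0\leq t\leq u\wedge x\leq t\wedge G(q,1,t),\\
W(x,q,t,\eta)&:=\exists e.\ x\leq t\wedge G(q,1,t)\wedge G(q,e,t)\wedge e\leq1\wedge e\prec t\wedge\eta=1-e+t-x.
\end{align*}
The formula $U$ is compact in $q$. Over $\R$ it means $x^+\leq u$ and $(x^+)^2\leq q\leq u$. If $W$ holds over $\R$, then:
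\begin{itemize}
\item $t\geq0$ and $\eta\geq0$;
\item $t=0$ implies $x\leq0$, while $\eta=0$ implies $e=1$ and hence $x=t>0$;
\item if $q=(x^+)^2$, then $t=x^+$, and $e=1$ when $x>0$, so one of $t$ and $\eta$ is zero.
\end{itemize}

We add the following axioms. Here $\alpha$ ranges over equality and the non-black generators, applied to distinct fresh variables.
\begin{enumerate}
\item[(A1)] $\delta\geq0\wedge\varphi^\delta\vdash\psi^\delta$, whenever $\varphi\vdash\psi$ is an original axiom or an equality law (reflexivity, symmetry, transitivity, or substitution in an atom).
\item[(A2)] $\alpha^0\eqv\alpha$ and $\alpha^\delta\wedge0\leq\delta\leq\delta'\vdash\alpha^{\delta'}$.
\item[(A3)] $\top\vdash\exists u,q.\ U(x,u,q)$ and $U(x,u,q)\vdash\exists t,\eta.\ W(x,q,t,\eta)$.
\item[(A4)] $W(x,q,t,\eta)\vdash t\geq0\wedge\eta\geq0\wedge(x\leq0)^t\wedge(x>0)^\eta$.
\item[(A5)] $W(x,q,t,\eta)\vdash\exists y.\ (y=y')^t\wedge(y=y'')^\eta$.
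\item[(A6)] $\delta\geq0\wedge W(x,q,t,\eta)\wedge U(x,u,s)\wedge s\leq q\wedge\alpha^{\delta+t}\wedge\alpha^{\delta+\eta}$\\
$\vdash\exists s'.\ U(x,u,s')\wedge s'\leq s\wedge\alpha^{\delta+q-s'}$.
\end{enumerate}
These are valid by Lemma~\ref{lem:guard} and the three observations above. For the second part of (A3), take $t=x^+$, with $e=1$ if $x>0$ and $e=0$ otherwise. For (A5), note that $t$ and $\eta$ are not both zero. For (A6), take $s'=(x^+)^2$. If the new guard is zero, then $\delta=0$ and one of $t,\eta$ is zero, so $\alpha$ holds.

Let $\vdash_1$ be derivability from the original axioms and (A1)--(A6), with descent as the only rule. It is sound. Define
\[\varphi\vdash^*\psi\quad\text{if and only if}\quad\delta\geq0\wedge\varphi^\delta\vdash_1\psi^\delta\ \text{ for a fresh variable }\delta.\]
By (A2) with $\delta=0$, the relation $\vdash^*$ is contained in $\vdash_1$. Guarding commutes with conjunction, quantification and substitution, and (A1) provides the guarded equality laws. So $\vdash^*$ is an entailment relation, and by (A1) it contains the original axioms. It suffices to show that $\vdash^*$ is closed under both rules. It then contains every sequent derivable in the original system, and hence every valid sequent.

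\medskip\noindent\emph{Closure under split.}
Suppose $\gamma\wedge x\leq0\vdash^*\psi$ and $\gamma\wedge x>0\vdash^*\psi$, where $\psi=\exists y.\bigwedge_j\alpha_j$. We reason in $\vdash_1$ from $\delta\geq0\wedge\gamma^\delta\wedge U(x,u,q)$.

By (A3), introduce $t$ and $\eta$ with $W(x,q,t,\eta)$. By (A2) and (A4), we have $(\gamma\wedge x\leq0)^{\delta+t}$ and $(\gamma\wedge x>0)^{\delta+\eta}$. The hypotheses give $\psi^{\delta+t}$ and $\psi^{\delta+\eta}$, with tuples of witnesses $y'$ and $y''$. Apply (A5) to each coordinate to obtain a single tuple $y$. By (A2) and the guarded equality laws, $\alpha_j^{\delta+t}$ and $\alpha_j^{\delta+\eta}$ both hold at $y$, for every $j$.

Starting from $s=q$, apply (A6) once for each $j$. The value of $s$ does not increase, so (A2) carries the atoms already treated over to each new guard. This proves
\[\delta\geq0\wedge\gamma^\delta\wedge U(x,u,q)\ \vdash_1\ \exists s.\ U(x,u,s)\wedge s\leq q\wedge\psi^{\delta+q-s}.\]
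Descent turns the right side into $\exists q',s.\ s\leq q'\wedge\psi^{\delta+q'-s}\wedge q'\leq s$, which implies $\psi^\delta$. The first part of (A3) removes the hypothesis $U$. Hence $\gamma\vdash^*\psi$.

By Lemma~\ref{lem:split}, every sequent true in all models of the original theory now belongs to $\vdash^*$, and so to $\vdash_1$.

\medskip\noindent\emph{Closure under descent.}
Suppose $\gamma\wedge P(x,t)\vdash^*\exists s.\ P(x,s)\wedge R(x,t,s)$, with $P$ compact. Let $m$ be a new parameter. Obtain $P_m$ from $P$ by replacing each condition $\ell\leq\ell'$ with $\ell\leq\ell'+2m$, and each $G(\ell,\ell',\ell'')$ with $G(\ell+3m,\ell'+3m,\ell''+m)$. Then $P_m$ is compact and $P_0$ is equivalent to $P$.

In every model, $P_m$ is satisfiable for large $m$. To see this, set $t$ and the quantified variables to zero, let $m$ bound the absolute values of all the terms, and use (G2)--(G4). Put $\gamma':=\delta\geq0\wedge\gamma^\delta\wedge m\prec\delta$. Considering $\delta=0$ and $\delta>0$ separately, the following are true in all models and therefore belong to $\vdash_1$:
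\begin{align*}
\delta\geq0\wedge\gamma^\delta\wedge P^\delta(x,t)&\ \vdash_1\ \exists m,t''.\ \gamma'\wedge P_m(x,t''),\\
\gamma'\wedge P_m(x,t)&\ \vdash_1\ P^\delta(x,t),\\
\gamma'\wedge P_m(x,t)\wedge P^\delta(x,s)\wedge R^\delta(x,t,s)&\ \vdash_1\ \exists s'.\ P_m(x,s')\wedge R^\delta(x,t,s').
\end{align*}
In the last one, take $s'=s$ if $\delta=0$ and $s'=t$ otherwise. The last two sequents and the hypothesis give the premise of descent for $\gamma'$, $P_m$ and $R^\delta$. Its conclusion and the first sequent give
\[\delta\geq0\wedge\gamma^\delta\wedge P^\delta(x,t)\ \vdash_1\ \exists t',s.\ R^\delta(x,t',s)\wedge t'\leq s.\]
By (A2), the condition $t'\leq s$ implies its guarded version. Hence $\gamma\wedge P(x,t)\vdash^*\exists t',s.\ R(x,t',s)\wedge t'\leq s$, as required. \qed

\end{document}
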